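\documentclass[12pt]{article}
\usepackage{amssymb, amsmath, amsthm}
\usepackage{mathptmx,stmaryrd}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\zp}{\Z_p}
\newcommand{\qp}{\Q_p}
\newcommand{\La}{\Lambda}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\mcS}{\mathcal{S}}
\newcommand{\mcT}{\mathcal{T}}
\newcommand{\quo}{\mathrm{quo}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\Fr}{\mathrm{Fr}}
\newcommand{\ps}[1]{\llbracket #1 \rrbracket}
\newcommand{\zs}{\bar{z}^{\sharp}}
\newcommand{\zd}{\bar{z}^{\dagger}}
\newcommand{\zq}{\bar{z}^{\dagger}_{\quo}}
\DeclareMathOperator{\inv}{inv}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\rec}{rec}
\DeclareMathOperator{\Col}{Col}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
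\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem*{thm}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\begin{document}

\title{A short proof of Sharifi's zeta map criterion}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The main theorem of R.~Sharifi's paper \cite{sh-ext} makes his conjecture on modular symbols and cup products equivalent to the existence of a reduced intermediate zeta map. We deduce this equivalence from one exact sequence, with no use of Coleman power series or of the $p$-adic regulator of Beilinson-Kato elements. The printed statement needs amending in two places, and we show why.
\end{abstract}

\section{Introduction}

\subsection{Overview} \label{overview}

Let $P$ be an eigenspace of the Eisenstein quotient of the cuspidal modular symbols of level $Np^{\infty}$, and let $Y$ be the matching eigenspace of a second Iwasawa cohomology group of $\Q(\mu_{Np^{\infty}})$. Both are modules over the quotient $A$ of an Iwasawa algebra by a $p$-adic $L$-function $\xi$. Sharifi \cite{sh-Lfn} defined maps $\varpi \colon P \to Y$ and $\Upsilon \colon Y \to P$, which are conjecturally inverse to one another. Fukaya and Kato \cite{fk} used a zeta map $\zs$ to show that the derivative $\xi'$ kills $1 - \Upsilon \circ \varpi$ after $p$ is inverted, and \cite{fks, sh-ext} remove the need to invert $p$. A recent survey is \cite{sh-lens}.

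To dispose of $\xi'$, Sharifi introduced intermediate quotients of Iwasawa-theoretic coefficient modules. By \cite[Theorem 5.25]{sh-ext}, the conjecture holds exactly when $\zs$ lifts to the cohomology of such a quotient with a prescribed localization $\zq$. The proof given there, which is the only one we know of, passes through intermediate Coleman maps, the regulator formula for a two-variable zeta map, and compatible splittings of four exact sequences. We need none of these to prove the following (Theorem \ref{main}).

\begin{thm}
The maps $\varpi$ and $\Upsilon$ are mutually inverse if and only if there is a homomorphism of $\La \otimes_{\zp} A$-modules
$$
	\zd \colon \La \otimes_{\zp} P \to H^1(\Z[\tfrac{1}{Np}],T^{\dagger}(1))
$$
that lifts $\zs$ and has localization $\zq$.
\end{thm}

We add no hypothesis on $p$, $N$, or the eigenspace. Two points in the statement must, however, be understood as follows. In both, we follow the map that is constructed in the proof in \cite{sh-ext}, and we depart from the wording of the theorem there.

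\begin{itemize}
	\item The ring $A$ acts on $T^{\dagger}$ \emph{diagonally}, as in Section \ref{interquot}. For the Hecke action, we prove that $\zd$ exists if and only if the conjecture holds and $Y$ is cyclic. As $Y$ need not be cyclic (Example \ref{noncyclic}), the theorem read with the Hecke action would disprove the conjecture.
	\item Localization is taken at \emph{all} primes dividing $Np$, with $\zq$ having component zero away from $p$. Only the component at $p$ is displayed in \cite{sh-ext}. With that weaker requirement, we prove that $\zd$ exists unconditionally once some prime $\ell \mid N$ has $\ell^{p-1} \not\equiv 1 \bmod p^2$ (Proposition \ref{tame}). The ``if'' direction would then be the open conjecture itself, which we do not prove.
\end{itemize}

\subsection{Detailed summary}

The reduced lattice $T$ is a locally split extension of a Galois module $Q$ by $P$. A class in $H^1(T^{\dagger}(1))$ therefore has a global $Q$-component and local $P$-components. Proposition \ref{recip} shows that these components determine the class and are subject to exactly one relation, which is a reciprocity law involving $\Upsilon$. For a lift of $\zs(x)$, the global term of the law is $-\Upsilon(\varpi(x))$. For $\zq(x)$, the local term is $x$, by Lemma \ref{localinv}. The relation thus reads $\Upsilon(\varpi(x)) = x$. Conversely, when it holds we obtain a global class, and we recognize this class as a lift of $\zs(x)$ from its $Q$-component and its valuations alone.

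Several ingredients are borrowed. The change of variables in Lemma \ref{Qlem} is that of \cite[\S 3.3]{sh-ext}, and valuations are used to separate off the cohomology of $P$ in \cite[\S 5.1]{sh-ext}. Lemma \ref{localinv} adapts \cite[4.2.4]{fk}, and the reduction of the conjecture to $\Upsilon \circ \varpi = 1$ is in \cite[Remark 3.10]{sh-ext}. Our mapping cone is of the kind familiar from Selmer complexes \cite{nek}. We prove what we need of each of these. Apart from standard Galois cohomology, the proof quotes only the results in Section \ref{background}. They predate \cite{sh-ext}, and none concerns intermediate quotients.

\section{Background} \label{background}

\subsection{Iwasawa modules and cohomology}

Fix $N \ge 1$ and a prime $p \ge 5$ not dividing $N\varphi(N)$, and let $\omega$ be the Teichm\"uller character. Let $\theta \neq 1, \omega^2$ be an even $p$-adic character of $(\Z/Np\Z)^{\times}$ of conductor $N$ or $Np$. As in \cite{sh-ext}, we assume that $p \mid B_{2,\theta^{-1}}$ and that $\theta\omega^{-1}$ is nontrivial on a decomposition group at $p$. Write $R$ for the ring generated over $\zp$ by the values of $\theta$.

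Let $G$ be the Galois group of the maximal extension of $\Q$ unramified outside $Np\infty$. Let $\chi \colon G \to \zp$ be $(1-p^{-1})\log$ of the cyclotomic character, set $\Gamma = G/\ker \chi$, and define $t \in 1+p\zp$ by $(1-p^{-1})\log t = 1$. Set $\La = \zp\ps{X}$ and $\La_{\theta} = R\ps{V}$. These become $G$-modules $\La^{\iota}$ and $\La_{\theta}^{\iota}$ on letting $\sigma$ act by $(1+X)^{-\chi(\sigma)}$ and $\theta(\sigma)^{-1}(1+V)^{-\chi(\sigma)}$, respectively.

For a compact $\zp\ps{G}$-module $M$, let $C(M)$ be the complex of continuous $G$-cochains, and let $C_{\loc}(M)$ be the sum of the complexes of continuous $G_{\Q_{\ell}}$-cochains over the primes $\ell \mid Np$. Set
$$
	C^i_c(M) = C^{i-1}_{\loc}(M) \oplus C^i(M), \qquad d(a,c) = (-da - \res c, dc).
$$
The three complexes are exact functors of $M$. We write $H^i(M)$, $H^i_{\loc}(M)$, and $H^i_c(M)$ for their cohomology, so $H^i(M) = H^i(\Z[\frac{1}{Np}],M)$. Poitou-Tate duality \cite{nek, nsw} gives natural isomorphisms
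\begin{equation} \label{PT}
	H^i_c(M(1)) \cong H^{3-i}(G,M^{\vee})^{\vee},
\end{equation}
where $\vee$ denotes the Pontryagin dual. If $G$ acts trivially on $M$, we write $\inv \colon H^2_{\loc}(M(1)) \to M$ for the sum of the local invariants. We then identify $H^3_c(M(1))$ with $M$ so that the class of $(a,0)$ is $\inv(a)$.

Define $\xi \in \La_{\theta}$ by $\xi(t^s-1) = L_p(\omega^2\theta^{-1},s-1)$, and set
$$
	A = \La_{\theta}/\xi, \qquad Q = (\La_{\theta}^{\iota}/\xi)(1), \qquad Y = H^2(\La_{\theta}^{\iota}(2)).
$$
The ring $A$ is finite and free over $R$ by \cite{fw}. The next theorem collects the main conjecture \cite{mw} and some classical Iwasawa theory; for part b, see \cite[9.1.4]{fk}.

\begin{theorem}[Iwasawa, Mazur-Wiles] \label{iwasawa} \
\begin{enumerate}
	\item[a.] The $\La_{\theta}$-module $Y$ is finitely generated and killed by $\xi$. It has characteristic ideal $(\xi)$ and no nonzero finite submodule.
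	\item[b.] The long exact sequence of
	\begin{equation} \label{resQ}
		0 \to \La_{\theta}^{\iota}(2) \xrightarrow{\xi} \La_{\theta}^{\iota}(2) \to Q(1) \to 0
	\end{equation}
	gives isomorphisms $H^1(Q(1)) \xrightarrow{\sim} Y \xrightarrow{\sim} H^2(Q(1))$.
\end{enumerate}
\end{theorem}

We treat these two isomorphisms as identifications.

\subsection{The reduced lattice and the zeta map}

Let $\h$ be the Eisenstein $\theta$-component of the ordinary cuspidal Hecke algebra of level $Np^{\infty}$, which is a $\La_{\theta}$-algebra through inverse diamond operators. Its Eisenstein ideal $I$ satisfies $\h/I = A$ \cite[Corollary A.2.4]{ohta}. Let $\mcT$ be the same component of $\varprojlim_r H^1_{\text{\'et}}(X_1(Np^r)_{/\overline{\Q}},\zp(1))$. Its plus part $\mcS$, the module of cuspidal modular symbols, is finitely generated and faithful over $\h$. Let $\mcT_{\quo}$ be the maximal unramified $G_{\qp}$-quotient of $\mcT$, and set
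$$
	T = \mcT/I\mcT, \qquad P = \mcS/I\mcS.
$$
The $A$-linear map $\varpi \colon P \to Y$ sends Manin symbols to cup products of cyclotomic units, and the $A$-linear map $\Upsilon \colon Y \to P$ comes from the Galois action on $T$ \cite{sh-Lfn, fk}.

\begin{conjecture}[Sharifi] \label{conj}
	The maps $\varpi$ and $\Upsilon$ are mutually inverse.
\end{conjecture}

We use the two maps only through the following theorems. We state these with the signs of \cite{sh-ext}, where the comparison with the signs of \cite{fk} may be found.

\begin{theorem}[{Fukaya-Kato \cite[\S 6.3, 9.4.3, 9.5.2]{fk}}] \label{lattice} \
\begin{enumerate}
	\item[a.] There is a canonical exact sequence $0 \to P \to T \xrightarrow{q} Q \to 0$ of $A\ps{G}$-modules, with $G$ acting trivially on $P$. For each $\ell \mid Np$, it has a unique $A\ps{G_{\Q_{\ell}}}$-linear retraction $\lambda_{\ell} \colon T \to P$. The map $\mcT \to P$ induced by $\lambda_p$ factors through $\mcT_{\quo}$.
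	\item[b.] Let $\lambda \colon C(T(1)) \to C_{\loc}(P(1))$ be restriction followed by $(\lambda_{\ell})_{\ell}$. If $c \in C^2(T(1))$ lifts a cocycle representing $y \in H^2(Q(1)) = Y$, then $\Upsilon(y)$ is the class of $(-\lambda c, dc)$ in $H^3_c(P(1)) = P$.
	\item[c.] For $\ell \mid N$, all classes in $H^1(\Q_{\ell},\mcT(1))$ are unramified.
\end{enumerate}
\end{theorem}

\begin{theorem}[{Fukaya-Kato \cite[3.3.9, \S 5.3, \S 9.2]{fk}, Fukaya-Kato-Sharifi \cite[\S 3]{fks}}] \label{zeta}
	The Beilinson-Kato elements define an $\h$-linear map $z^{\sharp} \colon \mcS \to H^1(\mcT(1))$. Its reduction $\zs \colon P \to H^1(T(1))$ satisfies $q \circ \zs = -\varpi$.
\end{theorem}

Finally, $\mcT_{\quo}$ is free over $\La_{\theta}$, and $\Fr_p$ acts on it as $U_p$ \cite[1.7.9, 1.8.1]{fk}. Since $1$ is not an eigenvalue of $U_p$ on ordinary cusp forms of weight greater than $2$, we have the well-known vanishing
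\begin{equation} \label{nofixed}
	\mcT_{\quo}^{\Fr_p = 1} = 0.
\end{equation}

\section{Cohomological study}

\subsection{Intermediate quotients} \label{interquot}

Set $W = (1+X)(1+V)-1$, and let $\tilde{\xi}$ be the image of $\xi(W)$ in $A\ps{X}$. Its constant term is $\xi(V) = 0$, so $\tilde{\xi} = X\delta$ for a unique $\delta \in A\ps{X}$.

\begin{definition}[Sharifi]
	For $M \in \{P,T,Q\}$, set $M_{\infty} = \La^{\iota} \otimes_{\zp} M = M\ps{X}$. The \emph{intermediate quotient} is $M^{\dagger} = M_{\infty}/\tilde{\xi}M_{\infty}$. We write $\ev_0$ for the maps from $M_{\infty}$ and $M^{\dagger}$ to $M$ that set $X = 0$.
\end{definition}

Since $R\ps{X,V} = R\ps{W,V}$, we have
\begin{equation} \label{change}
	M_{\infty} = R\ps{W} \otimes_R M, \qquad M^{\dagger} = (R\ps{W}/\xi(W)) \otimes_R M.
\end{equation}
As $R\ps{W}/\xi(W)$ is $R$-free, both constructions are exact in $M$, and the sequence
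\begin{equation} \label{resM}
	0 \to M_{\infty}(1) \xrightarrow{\tilde{\xi}} M_{\infty}(1) \to M^{\dagger}(1) \to 0
\end{equation}
is exact. In global or local cohomology, we denote its connecting map followed by $\ev_0$ by
$$
	\beta \colon H^1(M^{\dagger}(1)) \to H^2(M(1)).
$$
We keep the names $q$, $\lambda$, and $\ev_0$ for all maps that they induce.

An element $f \in A$ can act on $M^{\dagger}$ as $f(W)$ or as $f(V)$. We call these the \emph{diagonal} and \emph{Hecke} actions, respectively. Both commute with $G$ and $\La$, and they coincide on any subquotient killed by $X$.

\begin{lemma} \label{Qlem}
	We have $H^1(Q^{\dagger}(1)) = Y \otimes_R A$, with the diagonal action on the first factor and the Hecke action on the second. The maps $\ev_0$ and $\beta$ from this group to $Y$ are both equal to the multiplication map $\mu(y \otimes a) = ay$.
\end{lemma}

\begin{proof}
	An element $\sigma \in G$ acts on $Q_{\infty}(-1)$ by $\theta(\sigma)^{-1}(1+W)^{-\chi(\sigma)}$. By \eqref{change}, the sequence \eqref{resM} for $Q$ is therefore the tensor product of \eqref{resQ}, written in the variable $W$, with the finite free $R$-module $A$ with trivial $G$-action. Hence $H^1(Q^{\dagger}(1))$ and $H^2(Q_{\infty}(1))$ are both $Y \otimes_R A$, and the connecting map between them is the identity. The map $\ev_0$ sets $W = V$, so it induces $\mu$ on each.
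\end{proof}

\begin{lemma} \label{Plem}
	The groups $H^1_c(P_{\infty}(1))$ and $H^2_c(P_{\infty}(1))$ vanish, and the map $\ev_0 \colon H^3_c(P_{\infty}(1)) \to H^3_c(P(1))$ is an isomorphism.
\end{lemma}

\begin{proof}
	Since $p \nmid \varphi(N)$, the Kronecker-Weber theorem shows that $\chi$ spans $H^1(G,\F_p)$. The global Euler characteristic formula then gives $H^2(G,\F_p) = 0$, and $G$ has $p$-cohomological dimension at most $2$. So inflation $H^i(\Gamma,D) \to H^i(G,D)$ is bijective in all degrees for $D = \F_p$. By d\'evissage and direct limits, it is so for every discrete $p$-primary $\Gamma$-module $D$. Now \eqref{PT} gives $H^i_c(P_{\infty}(1)) \cong H_{3-i}(\Gamma,P_{\infty})$. This homology is computed by the complex $P\ps{X} \xrightarrow{X} P\ps{X}$, so it is $P$, via $\ev_0$, in degree $0$ and is zero otherwise.
\end{proof}

\subsection{A reciprocity law}

\begin{proposition} \label{recip}
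	The map
	$$
		(q,\lambda) \colon H^1(T^{\dagger}(1)) \to (Y \otimes_R A) \oplus H^1_{\loc}(P^{\dagger}(1))
	$$
	is injective. Its image consists of the pairs $(\eta,a)$ such that
	$$
		\Upsilon(\mu(\eta)) + \inv(\beta(a)) = 0.
	$$
\end{proposition}

\begin{proof}
	Let $K$ be the cone of $(q,\lambda) \colon C(T(1)) \to C(Q(1)) \oplus C_{\loc}(P(1))$, so that
	\begin{gather*}
		K^i = C^i(Q(1)) \oplus C^i_{\loc}(P(1)) \oplus C^{i+1}(T(1)), \\
		d(y,a,c) = (dy + qc,\, da + \lambda c,\, -dc).
	\end{gather*}
	Write $o$ for the map of complexes $(y,a) \mapsto (y,a,0)$. The triples with $y = 0$ and $c$ valued in $P(1)$ form the subcomplex $C_c(P(1))[1]$. The quotient is the cone of the identity of $C(Q(1))$, which is acyclic. Thus $H^i(K) = H^{i+1}_c(P(1))$.

	If $y$ and $a$ are $2$-cocycles and $c$ lifts $y$, then
	$$
		(y,a,0) - d(0,0,c) = (0,\, a - \lambda c,\, dc).
	$$
	By Theorem \ref{lattice}b, in $H^2(K) = P$ we therefore have
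	\begin{equation} \label{degree2}
		o(y,a) = \Upsilon(y) + \inv(a).
	\end{equation}

	Form cones $K_{\infty}$ and $K^{\dagger}$ in the same way from the modules $M_{\infty}$ and $M^{\dagger}$. As above, $H^i(K_{\infty}) = H^{i+1}_c(P_{\infty}(1))$. By Lemma \ref{Plem}, this is zero for $i = 0, 1$, and $\ev_0 \colon H^2(K_{\infty}) \to H^2(K)$ is bijective. From \eqref{resM} we get an exact sequence
	$$
		0 \to K_{\infty} \xrightarrow{\tilde{\xi}} K_{\infty} \to K^{\dagger} \to 0.
	$$
	It shows that $H^0(K^{\dagger}) = 0$, and that the map $\beta \colon H^1(K^{\dagger}) \to H^2(K)$ given by its connecting map followed by $\ev_0$ is injective.

	The long exact sequence of the cone $K^{\dagger}$ now reads
	$$
		0 \to H^1(T^{\dagger}(1)) \xrightarrow{(q,\lambda)} H^1(Q^{\dagger}(1)) \oplus H^1_{\loc}(P^{\dagger}(1)) \xrightarrow{o} H^1(K^{\dagger}),
	$$
	and here $\ker o = \ker (\beta \circ o)$. As $o$ is a map of complexes that is natural in the coefficients, it commutes with $\beta$. By \eqref{degree2} and Lemma \ref{Qlem},
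	$$
		\beta(o(\eta,a)) = o(\beta(\eta),\beta(a)) = \Upsilon(\mu(\eta)) + \inv(\beta(a)),
	$$
	which gives the stated image.
\end{proof}

\section{Local study}

\subsection{The local zeta map}

Since $X\delta$ kills $P^{\dagger}$, multiplication by $\delta$ is a $G$-equivariant map $\delta \colon P \to P^{\dagger}$ with image killed by $X$. For $x \in P$, let $t \otimes x \in H^1(\qp,P(1))$ denote the Kummer class. The reduced local zeta map is
\begin{equation} \label{zquo}
	\zq \colon P \to H^1(\qp,P^{\dagger}(1)) \subseteq H^1_{\loc}(P^{\dagger}(1)), \qquad \zq(x) = \delta(t \otimes x).
\end{equation}
It is linear for both actions of $A$.

Formula \eqref{zquo} is the definition of \cite[\S 4.2--4.3]{sh-ext} written out. There, $z_{\quo}^{\dagger}$ is given by one leg of a pushout, on which the inverse of the intermediate Coleman map is defined to be $\alpha \circ (\Col^{\flat})^{-1}$. The element $\alpha$ reduces to $\delta$ modulo $(I,\tilde{\xi})$. The map $(\Col^{\flat})^{-1}$ inverts the modified logarithm $(1-p^{-1}\Fr_p)\log$ on unit classes and is natural in the unramified coefficient module. On the trivial module $P$ it is $x \mapsto t \otimes x$, by our choice of $t$.

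\begin{lemma} \label{localinv}
	For all $x \in P$, we have $\inv(\beta(\zq(x))) = x$.
\end{lemma}

\begin{proof}
	Let $k \colon G_{\qp} \to \zp(1)$ be a Kummer cocycle of $t$. The cochain $\delta x \otimes k$ with values in $P_{\infty}(1)$ lifts a cocycle representing $\zq(x)$, and its coboundary is
	$$
		(\sigma,\tau) \mapsto ((1+X)^{-\chi(\sigma)}-1)\,\delta x \otimes \sigma k(\tau).
	$$
	Dividing by $X\delta$ and setting $X = 0$ gives $-x \otimes (\chi \cup k)$. The invariant of $\chi \cup k$ is $\chi(\rec(t))$, where $\rec$ is the local reciprocity map \cite[Chapter XIV]{serre}. This equals $-1$, because $\rec(t)$ has cyclotomic character $t^{-1}$.
\end{proof}

\subsection{Valuations}

Let $M$ be a compact unramified $\zp\ps{G_{\Q_{\ell}}}$-module. Restriction to $\Q_{\ell}^{\mathrm{ur}}$, Kummer theory, and the valuation define a map
$$
	v_{\ell} \colon H^1(\Q_{\ell},M(1)) \to M^{\Fr_{\ell} = 1}
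$$
that is natural in $M$.

\begin{lemma} \label{val}
	For all $x \in P$ and $\ell \mid Np$, we have $v_{\ell}(\lambda_{\ell}(\zs(x))) = 0$.
\end{lemma}

\begin{proof}
	The class $\lambda_{\ell}(\zs(x))$ comes from $H^1(\Q_{\ell},\mcT(1))$. If $\ell \mid N$, it is therefore unramified by Theorem \ref{lattice}c. If $\ell = p$, it comes from $H^1(\qp,\mcT_{\quo}(1))$, on which $v_p$ is zero by \eqref{nofixed}.
\end{proof}

\section{Global study}

\begin{proposition} \label{lift}
	Let $x \in P$.
	\begin{enumerate}
		\item[a.] If $c \in H^1(T^{\dagger}(1))$ satisfies $\ev_0(c) = \zs(x)$ and $\lambda(c) = \zq(x)$, then $\Upsilon\varpi(x) = x$.
		\item[b.] If $\eta \in Y \otimes_R A$ satisfies $\mu(\eta) = -\varpi(x)$, then there is a unique $c \in H^1(T^{\dagger}(1))$ with $q(c) = \eta$ and $\lambda(c) = \zq(\Upsilon\varpi(x))$. It satisfies $\ev_0(c) = \zs(x)$.
	\end{enumerate}
\end{proposition}

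\begin{proof}
	In part a, Lemma \ref{Qlem} and Theorem \ref{zeta} give $\mu(q(c)) = q(\ev_0(c)) = -\varpi(x)$. By Lemma \ref{localinv}, the relation of Proposition \ref{recip} is then $-\Upsilon\varpi(x) + x = 0$.

	In part b, the prescribed pair satisfies that relation by Lemma \ref{localinv}, so $c$ exists and is unique. The difference $b = \ev_0(c) - \zs(x)$ has $q(b) = \mu(\eta) + \varpi(x) = 0$. It is thus the image of an element $\sum_{\ell \mid Np} \ell \otimes x_{\ell}$ of
	$$
		H^1(P(1)) = \Z[\tfrac{1}{Np}]^{\times} \otimes P.
	$$
	As $\lambda_{\ell}$ is a retraction, we have $x_{\ell} = v_{\ell}(\lambda_{\ell}(b))$. The local components of $\zs(x)$ have valuation zero by Lemma \ref{val}. So do those of $\ev_0(c)$, which are $t \otimes \delta(0)\Upsilon\varpi(x)$ at $p$ and $0$ elsewhere. Hence every $x_{\ell}$ is zero, and $b = 0$.
\end{proof}

\begin{theorem} \label{main}
	Conjecture \ref{conj} holds if and only if there is a homomorphism
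	$$
		\zd \colon \La \otimes_{\zp} P \to H^1(T^{\dagger}(1))
	$$
	of $\La \otimes_{\zp} A$-modules, for the diagonal action on the target, such that
	\begin{align}
		\ev_0 \circ \zd &= \zs \circ \ev_0, \label{cond1} \\
		\lambda \circ \zd &= \zq \circ \ev_0. \label{cond2}
	\end{align}
	The ``if'' direction requires no linearity of $\zd$.
\end{theorem}

\begin{proof}
	For $x \in P$, let $s(x)$ be the class given by Proposition \ref{lift}b for $\eta = -\varpi(x) \otimes 1$. Both $q \circ s$ and $\lambda \circ s$ are $A$-linear for the diagonal action. Since $(q,\lambda)$ is injective, $s$ is $A$-linear too. Set $\zd(f \otimes x) = fs(x)$. As $X$ kills $T$ and the image of $\zq$, this map satisfies \eqref{cond1} and
	$$
		\lambda \circ \zd = \zq \circ \Upsilon\varpi \circ \ev_0.
	$$
	If the conjecture holds, the last equation is \eqref{cond2}.

	Conversely, let $\zd$ satisfy \eqref{cond1} and \eqref{cond2}. Proposition \ref{lift}a, applied to $\zd(1 \otimes x)$, shows that $\Upsilon\varpi = 1$, so $Y \cong P \oplus \ker \Upsilon$. The faithful $\h$-module $\mcS$ has Fitting ideal zero, and hence so does the $A$-module $P$. The Fitting ideal of $P$ over $\La_{\theta}$ thus lies in $(\xi)$, and so does its characteristic ideal. By Theorem \ref{iwasawa}a, the module $\ker \Upsilon$ is finite and therefore zero.
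\end{proof}

\section{Test cases}

The proof is now complete. It remains to justify the two amendments of Section \ref{overview}.

\subsection{The Hecke action}

\begin{proposition} \label{hecke}
	A $\La \otimes_{\zp} A$-linear map $\zd$ for the Hecke action that satisfies \eqref{cond1} and \eqref{cond2} exists if and only if Conjecture \ref{conj} holds and $Y$ is a cyclic $A$-module. If the conjecture holds and $Y$ is not cyclic, then no map with this linearity satisfies even \eqref{cond1}.
\end{proposition}

\begin{proof}
	If $Y$ is cyclic, then $Y \cong A$, since the kernel of a surjection $A \to Y$ is finite by Theorem \ref{iwasawa}a and $A$ is $R$-free. Then $\mu$ has a section $r$ that is linear for the Hecke action, and we may take $\eta = -r(\varpi(x))$ in the proof of Theorem \ref{main}.

	By Theorem \ref{main}, it remains to prove the last sentence. If $\zd$ is Hecke-linear and satisfies \eqref{cond1}, then $x \mapsto q(\zd(1 \otimes x))$ is a Hecke-linear lift of $-\varpi$ to $Y \otimes_R A$. The latter module is $A$-free for the Hecke action, as $Y$ is $R$-free. If $\varpi$ is an isomorphism, then $Y$ is a direct summand of it, so $Y$ is free over the local ring $A$. Its characteristic ideal shows that its rank is one.
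\end{proof}

\begin{example} \label{noncyclic}
	Take $p = 5$ and the prime $N = 37363$. Let $\epsilon$ be the character of $F = \Q(\sqrt{-N})$, and let $\theta = \omega\epsilon$. The equalities
	$$
		4 \cdot 11^5 = 779^2 + N, \qquad 13^5 = 471^2 + 4N
	$$
	give primes $\mathfrak{a}$ and $\mathfrak{b}$ of $F$, of norms $11$ and $13$, with principal fifth powers. No integral ideal of nonsquare norm less than $N/4$ is principal. This applies to $\mathfrak{a}$, and to $\mathfrak{b}\mathfrak{a}^i$ and $\mathfrak{b}\bar{\mathfrak{a}}^i$ for $0 \le i \le 2$. So the class group $\mathrm{Cl}_F$ has $5$-rank at least $2$.

	We have $5 \nmid N\varphi(N)$ and $\epsilon(5) = -1$. The Kummer congruences give
	$$
		\tfrac{1}{2}B_{2,\theta^{-1}} \equiv 2B_{1,\epsilon} = -2|\mathrm{Cl}_F| \equiv 0 \bmod 5,
	$$
	so our hypotheses hold. By right exactness of $H^2$, the quotient $Y/(5,V)Y$ is $H^2(\mu_5 \otimes \epsilon)$. By Kummer theory, this contains $\mathrm{Cl}_F/5\mathrm{Cl}_F$, as the primes of $F$ over $5N$ are principal. Thus $Y$ is not cyclic.
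\end{example}

\subsection{Primes dividing $N$}

Only here do we use the regulator formula of Fukaya and Kato \cite[4.3.8, 8.1.2]{fk}. It states that $\Col^{\flat}(\lambda_p(\zs(x))) = \xi' x$, where $\xi' = \delta(0)$. Proposition \ref{lift}b gives $\lambda_p(\zs(x)) = t \otimes \xi'\Upsilon\varpi(x)$, and we recover their identity
\begin{equation} \label{FK}
	\xi'(1 - \Upsilon\varpi) = 0.
\end{equation}

\begin{proposition} \label{tame}
	Suppose that $\ell^{p-1} \not\equiv 1 \bmod p^2$ for some prime $\ell \mid N$. Whether or not Conjecture \ref{conj} holds, there is a $\La \otimes_{\zp} A$-linear map $\zd$ for the diagonal action that satisfies \eqref{cond1} and the component at $p$ of \eqref{cond2}. If $Y$ is cyclic, there is also one for the Hecke action.
\end{proposition}

\begin{proof}
	The prime $\ell$ generates the pro-$p$ completion of $\zp^{\times}$, so some $\zp$-multiple $u \in H^1(\zp(1))$ of its Kummer class restricts to $t$ at $p$. Let $s$ be as in the proof of Theorem \ref{main}, or its variant in the proof of Proposition \ref{hecke}, and set
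	$$
		\zd(1 \otimes x) = s(x) + \delta(u \otimes (x - \Upsilon\varpi(x))).
	$$
	The added term is linear for both actions, and $\ev_0$ kills it by \eqref{FK}. Its component at $p$ is $\zq(x - \Upsilon\varpi(x))$, so the sum has component $\zq(x)$ there.
\end{proof}

The classes $\delta(u \otimes x)$ have $Q$-component zero, while their components at $p$ contribute $x$ to the reciprocity law. They show that the summands for $\ell \mid N$ cannot be omitted from the square in \cite[Corollary 5.24]{sh-ext}, which is the step at which those primes drop out of the argument there.

\end{document}
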